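\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title{\textbf{A short proof of the uniform Glivenko--Cantelli rate\\ in Wasserstein distance}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_n$ be the empirical measure of $n$ independent draws from a law $\mu$ on $\R^d$, and let $p\ge1$, $p>d/2$. Assuming a moment of order greater than $2p$, Dolera and Regazzini bounded the expected supremum and the almost sure upper limit of $\sqrt{n/\log\log n}\,W_p^p(\mu,\mu_n)$. We give a short proof of their theorem. One greedy coupling on the whole of $\R^d$ replaces the transport lemmas of Fournier and Guillin, and a first-moment bound, proved without truncation, replaces the quantitative Siegmund--Teicher inequality. The proof needs a weaker tail condition and gives a smaller almost sure constant. Section~\ref{sec:iid} states the results for i.i.d.\ sequences, and Section~\ref{sec:exch} records their Bayesian consequence.
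\end{abstract}

\section{Introduction and description of the results}\label{sec:intro}

Whenever a probability law is replaced by the empirical measure of a sample, one needs to know the size of the error. That the error vanishes in the limit is the theorem of Glivenko \cite{glivenko} and Cantelli \cite{cantelli}. Rates in distances of transport type go back to Dudley \cite{dudley}, and general bounds can be found in \cite{blg,dss,fg,wb}. These bounds treat one sample size at a time. With Bayesian applications in view, Dolera and Regazzini \cite{dr} obtained a bound for all sample sizes at once.

Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with law $\mu$ on $\R^d$, and put $\mu_n:=\frac1n\sum_{i=1}^n\delta_{\xi_i}$. For $p\ge1$ the Wasserstein distance is defined by
\[
W_p^p(\mu,\nu):=\inf_\gamma\int|x-y|^p\,\gamma(\ud x\,\ud y),
\]
where $|\cdot|$ is the Euclidean norm and $\gamma$ ranges over the couplings of $\mu$ and $\nu$. Set $L(n):=1$ for $n<e^e$, $L(n):=\log\log n$ otherwise, and
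\[
b_n:=\big(n/L(n)\big)^{1/(2p)}.
\]
The problem is to find finite constants $C_p(\mu)$ and $Y_p(\mu)$ such that
\begin{equation}\label{eq:main1}
\E\Big[\sup_{n\ge1}b_n^p\,W_p^p(\mu,\mu_n)\Big]\le C_p(\mu)
\end{equation}
and
\begin{equation}\label{eq:main2}
\limsup_{n\to\infty}b_n\,W_p(\mu,\mu_n)\le Y_p(\mu)\qquad\text{almost surely.}
\end{equation}
The main theorem of \cite{dr} solves it when $p>d/2$ and $\int|x|^{2p+\delta}\,\ud\mu<\infty$ for some $\delta>0$, with explicit dependence on this moment. It is Theorem~2.3 in the arXiv version, whose numbering we follow, and Theorem~2.1 in the journal. We reprove it in full as Corollary~\ref{cor:dr}. The separate results of \cite{dr} on parametric estimators are not considered here.

The original proof has two substantial inputs. The first is a bound on $W_p^p$ by discrepancies of mass on cells, quoted from Lemmas~5 and~6 of \cite{fg}. It is obtained by conditioning both measures on annuli, coupling the rescaled conditional laws, gluing the couplings and then removing the normalizations. The second is a quantitative form of the maximal inequality of Siegmund \cite{siegmund} and Teicher \cite{teicher} in $L^r$, $r>2$. Its proof uses a truncation, a recursion for the moments of infinite series and several passages of \cite{ct}. It bounds the contribution of a cell of mass $q$ by a multiple of $q^{3/r-1}$, so $r$ must then be tuned to $p$, $d$ and $\delta$.

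We use neither input. On the geometric side, we take dyadic grids of all sizes, large as well as small, and in each grid we merge the $2^d$ cubes at the origin into one box. The boxes exhaust $\R^d$, so greedy matching from fine to coarse scales couples the two measures completely. The discrepancy on a box can be dropped, since the other cells determine it. No conditioning or gluing is needed. On the probabilistic side, \eqref{eq:main1} asks only for a first moment. At that order, symmetrization and Hoeffding's inequality show directly that a cell of mass $q$ contributes at most $16\sqrt q$. The Cauchy--Schwarz inequality then sums over the cells. The outside results we use are the three textbook facts stated at the start of Section~\ref{sec:proofs}.

Several ingredients have precedents. Applying a scalar maximal inequality cell by cell is the strategy of \cite{dr}. Couplings along nested partitions of a bounded set appear in \cite{dss,blg,fg,wb}, and fine-to-coarse matching of bounded measures is also used in \cite{zighem}. Proposition~\ref{prop:max} is known apart from its numerical constant: see Pisier \cite{pisier} and, for stationary martingale differences, Cuny \cite{cuny}. The devices in its proof, namely symmetrization, conditional sub-Gaussian bounds and the ergodic maximal function, are standard in that literature; see also \cite{lt}. Our contribution is the single family of partitions of $\R^d$ and its combination with the first-moment inequality.

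The closest later work is that of Dedecker and Merlev\`ede \cite[Section~4]{dm}. Starting again from the lemmas of \cite{fg}, they prove \eqref{eq:main2}, with an unspecified constant factor, under the condition
\begin{equation}\label{eq:dm}
\int_0^\infty t^{p-1}\sqrt{\mu(|x|>t)}\,\ud t<\infty .
\end{equation}
They also give maximal inequalities over finite horizons, but do not state \eqref{eq:main1}. Other time-uniform and almost sure bounds are derived from concentration inequalities in \cite{mr,dfm}. Our argument gives both \eqref{eq:main1} and \eqref{eq:main2} under \eqref{eq:dm}, and shows that the upper limit is then controlled by the moment of order $2p$ alone.

\section{Results for the i.i.d.\ case}\label{sec:iid}

We state the two inequalities on which the proof rests, and then the theorem. The first inequality is probabilistic.

\begin{prop}\label{prop:max}
If $X_1,X_2,\dots$ are i.i.d.\ real random variables with $\E X_1^2<\infty$, then
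\begin{equation}\label{eq:max}
\E\Big[\sup_{n\ge1}\frac{|\sum_{i=1}^n(X_i-\E X_i)|}{\sqrt{nL(n)}}\Big]\le16\sqrt{\E X_1^2}.
\end{equation}
\end{prop}
\noindent The proof is in Subsection~\ref{sub:max}.

The second inequality is deterministic. For $k\in\Z$ let $B_k:=[-2^k,2^k)^d$. Let $\cQ_k$ be the family of dyadic cubes $2^k(z+[0,1)^d)$, $z\in\Z^d$, that lie outside $B_k$.

\begin{prop}\label{prop:transport}
For every $p\ge1$ and all probability measures $\mu,\nu$ on $\R^d$,
\begin{equation}\label{eq:transport}
W_p^p(\mu,\nu)\le(4\sqrt d)^p\sum_{k\in\Z}2^{kp}\sum_{Q\in\cQ_k}|\mu(Q)-\nu(Q)|.
\end{equation}
\end{prop}
\noindent The proof is in Subsection~\ref{sub:transport}.

We measure the tail of $\mu$ by
\[
J_p(\mu):=\sum_{k\in\Z}2^{kp}\sqrt{\mu(|x|\ge2^k)}.
\]
By comparison of the sum with an integral, $J_p(\mu)$ is finite exactly when \eqref{eq:dm} holds.

\begin{thm}\label{thm:main}
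Let $p\ge1$, $p>d/2$ and $J_p(\mu)<\infty$. Then \eqref{eq:main1} and \eqref{eq:main2} hold with
\begin{align}
C_p(\mu)&=\frac{2^{d+4}(4\sqrt d)^p}{1-2^{-(p-d/2)}}\,J_p(\mu),\label{eq:C}\\
Y_p(\mu)^p&=\sqrt2\,(4\sqrt d)^p\min\Big\{J_p(\mu),\ \frac{1}{1-2^{-p}}\Big(\int|x|^{2p}\,\ud\mu\Big)^{1/2}\Big\}.\label{eq:Y}
\end{align}
\end{thm}
\noindent The proof is in Subsection~\ref{sub:main}. Markov's inequality turns this into the theorem of \cite{dr}.

\begin{cor}[Dolera and Regazzini]\label{cor:dr}
Let $p\ge1$, $p>d/2$, $\delta>0$ and $A:=\int|x|^{2p+\delta}\,\ud\mu<\infty$. Put $M:=\max\{2-p/d,\ 1+p/(2p+\delta)\}$ and take any $r\in(2,3/M)$. Then \eqref{eq:main1} and \eqref{eq:main2} hold with
\begin{align*}
C_p(\mu)&=\frac{K\overline C}{1-2^{-\lambda}}\Big[1+\frac{2^p}{1-2^{-\sigma}}\,A^{3/r-1}\Big],\\
Y_p(\mu)^p&=\frac{\sqrt2\,K}{1-2^{-(p-d/2)}}\Big[1+\frac{2^p}{1-2^{-\delta/2}}\,A^{1/2}\Big],
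\end{align*}
where $K,\overline C,\lambda,\sigma$ are positive and do not depend on $\mu$. One may take
\[
K=\frac{(4\sqrt d)^p}{2^p-1},\qquad \overline C=2^{d+4},\qquad
\lambda=p-d\Big(2-\frac3r\Big),\qquad \sigma=(2p+\delta)\Big(\frac3r-1\Big)-p .
\]
\end{cor}
\noindent The proof is in Subsection~\ref{sub:cor}.

\begin{remark}
The statement in \cite{dr} leaves the four constants unspecified. Our $\lambda$ and $\sigma$ are those of its proof. Our $K$ is smaller than the value $(4\sqrt d)^p(2^p+1)(2^p-1)^{-2}$ used there, so the almost sure bound is also recovered numerically. We claim no numerical comparison for the product $K\overline C$. To make $\overline C$ independent of $d$, as it is in \cite{dr}, replace the pair $(K,\overline C)$ by $(2^dK,16)$.
\end{remark}

\section{Exchangeable random variables}\label{sec:exch}

In \cite{dr}, the purpose of \eqref{eq:main1} is to transfer \eqref{eq:main2} to posterior and predictive distributions. We record what that transfer gives when applied to Theorem~\ref{thm:main}. The results of Section~\ref{sec:iid} do not depend on it.

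Let $\xi_1,\xi_2,\dots$ now be exchangeable. By de Finetti's theorem, $\mu_n$ converges weakly, almost surely, to a random law $\tilde\mu$, and given $\tilde\mu$ the $\xi_i$ are i.i.d.\ with law $\tilde\mu$. The posterior $\pi_n$ is the conditional law of $\tilde\mu$ given $\xi_1,\dots,\xi_n$. Write $T_m(\nu)$ for the law of the empirical measure of $m$ independent draws from $\nu$. The predictive law of $\frac1m\sum_{i=1}^m\delta_{\xi_{n+i}}$ is then $q_{n,m}:=\int T_m(\nu)\,\pi_n(\ud\nu)$. Let $\mathbf W_p$ be the Wasserstein distance of order $p$ between laws of random measures, with $W_p$ as the underlying distance.

\begin{thm}\label{thm:bayes}
Let $p\ge1$, $p>d/2$ and $\E J_p(\tilde\mu)<\infty$, and define $Y_p$ by \eqref{eq:Y}. Then, almost surely, for every $m\ge1$,
\[
\limsup_{n\to\infty}b_n\mathbf W_p\big(q_{n,m},T_m(\mu_n)\big)\le\limsup_{n\to\infty}b_n\mathbf W_p(\pi_n,\delta_{\mu_n})\le Y_p(\tilde\mu).
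\]
\end{thm}
\noindent The proof is in Subsection~\ref{sub:bayes}. By \eqref{eq:markov} below, this contains Theorem~3.3 of \cite{dr}.

\section{Proofs}\label{sec:proofs}

The results of Section~\ref{sec:iid} use the following classical facts.
\begin{enumerate}
\item[(A)] \emph{Maximal ergodic inequality} \cite{yk}. If the $U_i$ are i.i.d.\ and nonnegative, then for $t>0$
\[
\Prob\Big(\sup_{n\ge1}\frac1n\sum_{i=1}^nU_i>t\Big)\le\frac{\E U_1}{t}.
\]
\item[(B)] \emph{Hoeffding's maximal inequality} \cite{hoeffding}. If the $\varepsilon_i$ are independent fair signs, $u,v>0$, and $x_1,\dots,x_N$ are real numbers with $\sum x_i^2\le v$, then
\[
\Prob\Big(\max_{n\le N}\Big|\sum_{i=1}^n\varepsilon_ix_i\Big|>u\Big)\le2e^{-u^2/(2v)}.
\]
\item[(C)] \emph{Law of the iterated logarithm} \cite[Chapter~10]{ct}. If the $U_i$ are i.i.d.\ and bounded, then almost surely
\[
\limsup_{n\to\infty}\frac{\sum_{i=1}^n(U_i-\E U_i)}{\sqrt{nL(n)}}=\sqrt{2\operatorname{Var}U_1}.
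\]
\end{enumerate}
Both (A) and (B) are instances of Doob's inequality. Fact (C) is not needed for \eqref{eq:main1}.

\subsection{Proof of Proposition \ref{prop:max}}\label{sub:max}

Take independent fair signs $\varepsilon_i$, independent of $X=(X_i)$, and put
\[
G:=\sup_{n\ge1}\frac{|\sum_{i=1}^n\varepsilon_iX_i|}{\sqrt{nL(n)}},\qquad
V:=\sup_{n\ge1}\frac1n\sum_{i=1}^nX_i^2,\qquad s:=\sqrt{\E X_1^2}.
\]
By Jensen's inequality, the left side of \eqref{eq:max} does not decrease when $\E X_i$ is replaced by $X_i'$, where $X'$ is an independent copy of $X$. The sequences $(X_i-X_i')$ and $(\varepsilon_i(X_i-X_i'))$ have the same law, so that left side is at most $2\E G$. By (A),
\[
\E\sqrt V\le\int_0^\infty\min\{1,s^2/t^2\}\,\ud t=2s .
\]
It therefore suffices to prove $\E[G^2\mid X]\le16V$, which gives $2\E G\le8\E\sqrt V\le16s$.

Condition on $X$. We may assume $0<V<\infty$, since $V=0$ forces $G=0$. If $G^2>tV$, then for some $k\ge0$ and some $n\in[2^k,2^{k+1})$ we have $|\sum_{i\le n}\varepsilon_iX_i|^2>tV2^kL(2^k)$. Apply (B) with $N=2^{k+1}$ and $v=2^{k+1}V$. Since $L\ge1$, we get for $t\ge8$
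\[
\Prob(G^2>tV\mid X)\le2\sum_{k\ge0}e^{-tL(2^k)/4}\le2e^{2-t/4}\sum_{k\ge0}e^{-2L(2^k)}\le e^{3-t/4},
\]
because the last sum equals $4e^{-2}+\sum_{k\ge4}(k\log2)^{-2}<0.55+0.70<e/2$. Hence
\[
\E[G^2\mid X]\le V\Big(12+\int_{12}^\infty e^{3-t/4}\,\ud t\Big)=16V.\tag*{$\square$}
\]

\subsection{Proof of Proposition \ref{prop:transport}}\label{sub:transport}

The family $\cP_k:=\cQ_k\cup\{B_k\}$ is a partition of $\R^d$ into cells of diameter at most $2^{k+1}\sqrt d$, and it refines $\cP_{k+1}$. Put $\Delta_k:=\sum_{Q\in\cQ_k}|\mu(Q)-\nu(Q)|$.

Fix $m\in\Z$. At step $k=m,m+1,\dots$ we match as much of the remaining mass as possible inside each cell of $\cP_k$. Precisely, start from $\alpha_m:=\mu$ and $\beta_m:=\nu$, and set
\[
\gamma_k:=\sum_{P\in\cP_k}\frac{\alpha_k|_P\otimes\beta_k|_P}{\max\{\alpha_k(P),\beta_k(P)\}}\qquad(0/0:=0).
\]
Subtracting the two marginals of $\gamma_k$ from $\alpha_k$ and $\beta_k$ leaves nonnegative measures $\alpha_{k+1}$ and $\beta_{k+1}$ of equal total mass.

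Let $P\in\cP_k$. As the partitions are nested, each of the steps $m,\dots,k$ removes the same mass from the two measures in $P$. Step $k$ exhausts one of them there. Thus
\[
\alpha_{k+1}(P)=(\mu(P)-\nu(P))^+,\qquad\beta_{k+1}(P)=(\nu(P)-\mu(P))^+ .
\]
One of these two measures vanishes on $B_k$, so their common total mass is at most $\Delta_k$. Since $\Delta_k\le(\mu+\nu)(\R^d\setminus B_k)\to0$ as $k\to\infty$, the sum $\sum_{k\ge m}\gamma_k$ is a coupling of $\mu$ and $\nu$. The mass of $\gamma_m$ is at most $1$, and that of $\gamma_{k+1}$ is at most $\Delta_k$. Therefore
\[
W_p^p(\mu,\nu)\le(2^{m+1}\sqrt d)^p+\sum_{k\ge m}(2^{k+2}\sqrt d)^p\Delta_k .
\]
Letting $m\to-\infty$ gives \eqref{eq:transport}.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}

Let $\cQ:=\bigcup_k\cQ_k$. For $Q\in\cQ_k$ put
\[
w_Q:=2^{kp},\qquad Z_Q:=\sup_{n\ge1}b_n^p\,|\mu_n(Q)-\mu(Q)|.
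\]
Proposition~\ref{prop:max} with $X_i=\ind_Q(\xi_i)$ gives $\E Z_Q\le16\sqrt{\mu(Q)}$. Each cube of $\cQ_k$ lies in $B_{j+1}\setminus B_j$ for exactly one $j\ge k$. This set holds at most $2^{d(j-k+2)}$ such cubes and is contained in $\{|x|\ge2^j\}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sum}
\E\sum_{Q\in\cQ}w_QZ_Q\le16\sum_{j\in\Z}\sum_{k\le j}2^{kp}\,2^{d(j-k+2)/2}\sqrt{\mu(|x|\ge2^j)}=\frac{2^{d+4}J_p(\mu)}{1-2^{-(p-d/2)}} .
\end{equation}
By \eqref{eq:transport}, $\sup_nb_n^pW_p^p(\mu,\mu_n)\le(4\sqrt d)^p\sum_Qw_QZ_Q$. This proves \eqref{eq:main1} with the constant \eqref{eq:C}.

The same bound reduces \eqref{eq:main2} to finitely many cubes, as in the usual passage from a maximal inequality to an almost sure limit. For finite $\cA\subset\cQ$,
\[
\sum_{Q\in\cA}w_Q|\mu_n(Q)-\mu(Q)|=\max_f\int f\,\ud(\mu_n-\mu),
\]
where $f$ ranges over the finitely many bounded functions $\sum_{Q\in\cA}\pm w_Q\ind_Q$. Each satisfies
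\[
|f(x)|\le F(x):=\sum_{k\in\Z}2^{kp}\,\ind\{|x|\ge2^k\}.
\]
So \eqref{eq:transport} and (C) give, almost surely,
\[
\limsup_{n\to\infty}b_n^pW_p^p(\mu,\mu_n)\le(4\sqrt d)^p\Big(\sqrt2\,\|F\|_{L^2(\mu)}+\sum_{Q\notin\cA}w_QZ_Q\Big).
\]
Let $\cA$ increase to $\cQ$ along a sequence. By \eqref{eq:sum}, the last sum tends to $0$ almost surely. Finally, $\|F\|_{L^2(\mu)}\le J_p(\mu)$ by Minkowski's inequality, and $F(x)\le|x|^p/(1-2^{-p})$ by summing the geometric series. This proves \eqref{eq:main2} with the constant \eqref{eq:Y}.\hfill$\square$

\subsection{Proof of Corollary \ref{cor:dr}}\label{sub:cor}

Let $p/(2p+\delta)<\theta\le1/2$. In $J_p(\mu)$, bound the square root by $1$ for $k<0$. For $k\ge0$, bound it by $\mu(|x|\ge2^k)^\theta\le(2^{-k(2p+\delta)}A)^\theta$. Summing both geometric series and using $(4\sqrt d)^p=(2^p-1)K$, we get
\begin{equation}\label{eq:markov}
(4\sqrt d)^pJ_p(\mu)\le K\Big[1+\frac{2^p}{1-2^{p-(2p+\delta)\theta}}\,A^\theta\Big].
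\end{equation}
With $\theta=1/2$, this and \eqref{eq:Y} give the stated $Y_p(\mu)$, even without the factor $(1-2^{-(p-d/2)})^{-1}$. The condition $2<r<3/M$ ensures that $\theta=3/r-1$ is also admissible, so that $\sigma>0$, and that $0<\lambda<p-d/2$. With this $\theta$, \eqref{eq:markov} and \eqref{eq:C} give the stated $C_p(\mu)$.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:bayes}}\label{sub:bayes}

We follow \cite{dr}, where the martingale step is taken from Blackwell and Dubins \cite{bd}. Put $S_N:=\sup_{n\ge N}b_n^pW_p^p(\tilde\mu,\mu_n)$. Theorem~\ref{thm:main}, applied conditionally on $\tilde\mu$, shows that $\E S_1<\infty$ and that $\lim_NS_N\le Y_p(\tilde\mu)^p$ almost surely. For $n\ge N$,
\[
b_n^p\mathbf W_p^p(\pi_n,\delta_{\mu_n})=\E\big[b_n^pW_p^p(\tilde\mu,\mu_n)\mid\xi_1,\dots,\xi_n\big]\le\E[S_N\mid\xi_1,\dots,\xi_n].
\]
Since $S_N$ is a function of the sequence $(\xi_i)$, the right side tends to $S_N$ almost surely, by martingale convergence. Letting $N\to\infty$ proves the second inequality of the theorem.

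For the first, draw $m$ independent pairs from an optimal coupling of two laws $\nu$ and $\nu'$, and match the two empirical measures pair by pair. This gives $\mathbf W_p(T_m(\nu),T_m(\nu'))\le W_p(\nu,\nu')$. The optimal cost between two mixtures is at most the mixture of the optimal costs \cite[Theorem~4.8]{villani}. Hence
\[
\mathbf W_p^p\big(q_{n,m},T_m(\mu_n)\big)\le\int W_p^p(\nu,\mu_n)\,\pi_n(\ud\nu)=\mathbf W_p^p(\pi_n,\delta_{\mu_n}).\tag*{$\square$}
\]

\begin{thebibliography}{99}\small

\bibitem{bd} \textsc{Blackwell, D.} and \textsc{Dubins, L.} (1962). Merging of opinions with increasing information. \emph{Ann. Math. Statist.} \textbf{33}, 882--886.

\bibitem{blg} \textsc{Boissard, E.} and \textsc{Le Gouic, T.} (2014). On the mean speed of convergence of empirical and occupation measures in Wasserstein distance. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{50}, 539--563.

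\bibitem{cantelli} \textsc{Cantelli, F.P.} (1933). Sulla determinazione empirica delle leggi di probabilit\`a. \emph{Giorn. Ist. Ital. Attuari} \textbf{4}, 421--424.

\bibitem{ct} \textsc{Chow, Y.S.} and \textsc{Teicher, H.} (1997). \emph{Probability Theory: Independence, Interchangeability, Martingales}, 3rd ed. Springer, New York.

\bibitem{cuny} \textsc{Cuny, C.} (2015). A compact LIL for martingales in 2-smooth Banach spaces with applications. \emph{Bernoulli} \textbf{21}, 374--400. arXiv:1209.3680.

\bibitem{dfm} \textsc{Dedecker, J., Fischer, A.} and \textsc{Michel, B.} (2026). Concentration of the empirical measure in Wasserstein distance: bounds involving the covering dimension. arXiv:2601.11133.

\bibitem{dm} \textsc{Dedecker, J.} and \textsc{Merlev\`ede, F.} (2019). Behavior of the empirical Wasserstein distance in $\R^d$ under moment conditions. \emph{Electron. J. Probab.} \textbf{24}. arXiv:1807.09031.

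\bibitem{dss} \textsc{Dereich, S., Scheutzow, M.} and \textsc{Schottstedt, R.} (2013). Constructive quantization: approximation by empirical measures. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{49}, 1183--1203.

\bibitem{dr} \textsc{Dolera, E.} and \textsc{Regazzini, E.} (2019). Uniform rates of the Glivenko--Cantelli convergence and their use in approximating Bayesian inferences. \emph{Bernoulli} \textbf{25}, 2982--3015. arXiv:1712.07361.

\bibitem{dudley} \textsc{Dudley, R.M.} (1969). The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.} \textbf{40}, 40--50.

\bibitem{fg} \textsc{Fournier, N.} and \textsc{Guillin, A.} (2015). On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} \textbf{162}, 707--738.

\bibitem{glivenko} \textsc{Glivenko, V.I.} (1933). Sulla determinazione empirica delle leggi di probabilit\`a. \emph{Giorn. Ist. Ital. Attuari} \textbf{4}, 92--99.

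\bibitem{hoeffding} \textsc{Hoeffding, W.} (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58}, 13--30.

\bibitem{lt} \textsc{Ledoux, M.} and \textsc{Talagrand, M.} (1991). \emph{Probability in Banach Spaces}. Springer, Berlin.

\bibitem{mr} \textsc{Manole, T.} and \textsc{Ramdas, A.} (2021). Martingale methods for sequential estimation of convex functionals and divergences. arXiv:2103.09267.

\bibitem{pisier} \textsc{Pisier, G.} (1976). Sur la loi du logarithme it\'er\'e dans les espaces de Banach. In \emph{Probability in Banach Spaces}, Lecture Notes in Math. \textbf{526}, 203--210. Springer, Berlin.

\bibitem{siegmund} \textsc{Siegmund, D.} (1969). On moments of the maximum of normed partial sums. \emph{Ann. Math. Statist.} \textbf{40}, 527--531.

\bibitem{teicher} \textsc{Teicher, H.} (1971). Completion of a dominated ergodic theorem. \emph{Ann. Math. Statist.} \textbf{42}, 2156--2158.

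\bibitem{villani} \textsc{Villani, C.} (2009). \emph{Optimal Transport: Old and New}. Springer, Berlin.

\bibitem{wb} \textsc{Weed, J.} and \textsc{Bach, F.} (2019). Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance. \emph{Bernoulli} \textbf{25}, 2620--2648.

\bibitem{yk} \textsc{Yosida, K.} and \textsc{Kakutani, S.} (1939). Birkhoff's ergodic theorem and the maximal ergodic theorem. \emph{Proc. Imp. Acad.} \textbf{15}, 165--168.

\bibitem{zighem} \textsc{Zighem, A.} (2026). Sharp comparisons of Wasserstein distances with their sliced variants. arXiv:2612.02888.

\end{thebibliography}
\end{document}
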